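# The Complete Query–Update Tradeoff for Classical Open Addressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a classical open-addressed hash table at load factor $1-\varepsilon$, with expected query time $O(Q)$ and worst-case query time $O(W)$. For all feasible $Q$ and $W$, we show that the optimal expected update time is
$$\Theta\Big(1+\frac{\log\varepsilon^{-1}}{\log W}+\log\Big(1+\frac{\log\varepsilon^{-1}}{\log Q}\Big)\Big).$$
The $\Theta(\log\log\varepsilon^{-1})$ bound of Bender, Kuszmaul and Zhou is the case $Q=O(1)$, $W=\infty$. We also give a table with worst-case query time $O(\log\varepsilon^{-1})$ and worst-case update time $O(\log\varepsilon^{-1}/\log\log\varepsilon^{-1})$, with high probability. This improves on braided cuckoo hashing and closes the gap left open by Krapivin and Kuszmaul.

## 1. Introduction

### Model

A *classical open-addressed table* [BKZ24] is an array of $N$ slots, each empty or holding one key. Every key $x$ has a probe sequence determined by $x$ and the hash functions. A query reads this sequence until it finds $x$ or can conclude that $x$ is absent. Updates (insertions and deletions) may rearrange keys. Between operations, the table remembers only the array and the number of keys.

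The table holds up to $n=\lceil(1-\varepsilon)N\rceil$ keys. Throughout, $1/N\le\varepsilon\le1/4$, logarithms are binary, and
$$\lambda=\log\varepsilon^{-1}.$$

The operation sequence is fixed in advance. It inserts only absent keys and deletes only present keys. Keys are machine words, and an operation may use scratch memory and random coins. Hash functions are fully random, free to store, and evaluated in constant time. We include among them random permutations and their inverses. (If time is measured in array accesses, this is no extra assumption.)

### Previous results

Bender, Kuszmaul and Zhou [BKZ24] introduced *rainbow hashing*, which has $O(1)$ expected query time and $O(\log\lambda)$ expected update time. They proved that updates need $\Omega(\log\lambda)$ time whenever the expected query time is $O(2^{\sqrt\lambda})$. The lower bound disappears if queries may be adaptive [BKZ25] or if there are no deletions [FKK26].

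The best possible worst-case query time is $\Theta(\lambda)$ (see [BKZ24, §8]). Krapivin and Kuszmaul [KK26] introduced *braided cuckoo hashing*. For $\varepsilon\ge n^{-1/4}$, it uses $O(\log n)$ words of metadata, and with high probability it performs every operation of a polynomial-length sequence in $O(\lambda)$ time. They also proved that worst-case query time $O(\lambda)$ forces expected update time $\Omega(\lambda/\log\lambda)$. They left the factor $\log\lambda$ open.

### New results

For $Q,W\in[2,\infty]$ put
$$T=1+\frac{\lambda}{\log W}+\log\Big(1+\frac{\lambda}{\log Q}\Big).$$
The *rank* of a stored key is the first position of its slot in its probe sequence. It is a lower bound on the time to query that key.

**Theorem 1 (lower bound).** Let the universe have at least $2N$ keys. Suppose that after any sequence of at most $3N$ updates, the rank of each present key has expectation at most $Q$ and exceeds $W$ with probability at most $\varepsilon$. Then on some such sequence the expected number of array writes per update is $\Omega(T)$. This holds even if updates have unlimited auxiliary memory.

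**Theorem 2 (matching upper bound).** For every constant $\gamma\ge2$, every $Q\ge2$ and every $W\ge\lambda$, there is a classical open-addressed table with the following guarantees on any sequence of at most $N^\gamma$ operations.

1. Each query, positive or negative, takes $O(Q)$ expected time.
2. With probability $1-O(N^{-\gamma})$, all queries take $O(W)$ time.
3. Each update takes $O(T)$ expected time.

In Theorem 2, a deletion is given the slot of its key. Deleting by key costs one more query, which changes nothing when $Q=O(T)$.

**Theorem 3 (worst-case updates).** For every constant $\gamma\ge2$ there is an open-addressed table with $O(\log N)$ words of metadata that has the following guarantee on any sequence of at most $N^\gamma$ operations. With probability $1-O(N^{-\gamma})$, every query takes $O(\lambda)$ time, and every insertion and every deletion by key takes $O(\lambda/\log\lambda)$ time.

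| | Expected query | Worst-case query | Update |
|---|---|---|---|
| [BKZ24] | $O(1)$ | no bound stated | $O(\log\lambda)$ expected |
| Theorem 2 | $O(1)$ | $O(\varepsilon^{-1/\log\lambda})$ | $O(\log\lambda)$ expected |
| Theorem 2 | $O(1)$ | $O(\lambda)$ | $O(\lambda/\log\lambda)$ expected |
| [KK26] | $O(\lambda)$ | $O(\lambda)$ | $O(\lambda)$ worst case |
| Theorem 3 | $O(\lambda)$ | $O(\lambda)$ | $O(\lambda/\log\lambda)$ worst case |

Theorem 1 contains the two earlier lower bounds and extends them to all $Q$ and $W$. We treat fixed capacity only, and do not extend the dynamic resizing result of [BKZ24].

### Tools and credit

We use standard tail bounds and the following facts. In Facts A and B, the operations are independent of the table's hash functions.

**Fact A (rainbow cell; [BKZ24, Proposition 3.1 and its proof]).** For $s$ a fourth power, there is a classical open-addressed table with $s$ slots that is always full. Replacing a key, whose slot is known, by a new key takes $O(1)$ expected time. A query takes $O(s^{3/4})$ expected time. Construction and all operations take $O(s)$ time in the worst case.

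**Fact B (cuckoo hashing with a stash; [KMW09, ADW14]).** For every constant $\gamma'$ there is a classical open-addressed table with $M$ slots, $O(1)$ of which form a stash, that holds up to $M/4$ keys. Queries and deletions take $O(1)$ time. Insertions take $O(1)$ expected time and $O(M)$ worst-case time. Over $M^{\gamma'}$ operations, some insertion fails with probability $O(M^{-\gamma'})$.

**Fact C (negative association; [DR98]).** Throw balls independently into bins, and consider the indicators of the events "ball $x$ lands in bin $u$". Let $f_1,f_2,\dots$ be nonnegative functions of disjoint sets of these indicators, all nondecreasing or all nonincreasing. Then $\mathbb E\prod f_i\le\prod\mathbb Ef_i$.

Several ideas have antecedents.

- A layered table that keeps its free slots in its smallest layer, and pulls keys back on deletion, appears in [KK26].
- Round-robin splitting with random offsets comes from balancing networks [AHS94, HT06].
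- Sending exceptional keys to a backyard follows [ANS10, BCF+23].
- Encoding values by swapping keys is related to [BKZ25, FKK26].
- Section 5 adapts the tree of rainbow hashing.
- Section 2 sums over time scales, in the spirit of [PD06].

## 2. The lower bound

Every insertion makes a write, so we may assume $\varepsilon\le2^{-20}$. Insert $n$ keys, and then perform $n$ *rounds*. Each round deletes a uniformly random present key and inserts the next never-used key. Let $A\ge1$ be the expected number of writes per round. It suffices to show $A=\Omega(T)$.

A write that places a key at rank $r$ has *weight* $w(r)=2\log(2r)$. The weight of a sequence of ranks is the sum of their weights. Since $\sum_r2^{-w(r)}<1/2$, the sum of $2^{-\text{weight}}$ over all nonempty finite rank sequences is less than $1$. Hence, for every $z\ge1$,
$$\text{at most } z \text{ rank sequences have weight at most }\log z.\tag{1}$$

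Let $F(R)$ be the expected total weight, per round, of the writes of rank at most $R$. Put $z^*=1/(256\varepsilon)\ge\varepsilon^{-1/2}$.

**Lemma 4.** If $1\le z\le z^*$ and $R=\min(W,128Qz)$ is finite, then $F(R)\ge\frac14\log z$.

*Proof.* Let $m=\lfloor n/(8z)\rfloor$, so that $m\ge n/(16z)\ge8\varepsilon N$. Fix an epoch of $m$ consecutive rounds.

Each key $x_0$ that is inserted in the epoch and survives it starts a *chain*. Given $x_i$, look at the slot that $x_i$ occupies at the end of the epoch. If, at the start of the epoch, this slot held a key that survives the epoch, call that key $x_{i+1}$. Otherwise the chain ends at this slot.

The map $x_i\mapsto x_{i+1}$ is injective, and no new key is in its image. So the chains are finite and disjoint, and they end at distinct slots. Every key on a chain was written into its final slot during the epoch. The weight of a chain is the total weight of these writes, one per key.

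Of the $m$ new keys, discard four kinds. Each kind has expected size at most $m/8$.

1. *The key does not survive.* The expected number is at most $m^2/n\le m/8$.
2. *Its chain ends at a slot that was initially empty.* There are at most $\varepsilon N\le m/8$ such slots.
3. *Its chain contains a key of final rank above $R$.* If $R=W$, the expected number of such keys in the whole table is at most $\varepsilon n\le m/8$. Otherwise it is at most $nQ/R=n/(128z)\le m/8$.
4. *Its chain has weight at most $\log z$ and ends at the initial slot of a deleted key.* Condition on the hash functions and on everything before the epoch. The last slot of a chain is then determined by $x_0$ and the chain's sequence of ranks. By (1), it lies in a fixed set of at most $mz$ slots. The key in each of these is deleted with probability at most $m/n$. So the expected number is at most $m^2z/n\le m/8$.

In expectation at least $m/2$ chains remain. Each has weight above $\log z$ and uses only ranks at most $R$. Sum over $\lfloor n/m\rfloor\ge n/(2m)$ disjoint epochs. ∎

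*Proof of Theorem 1.* If $W$ is finite, then $2\log(2W)\cdot A\ge F(W)\ge\frac14\log z^*$. So $A=\Omega(\lambda/\log W)$.

If $Q$ is finite, let $z_j=(256Q)^{2^j}$, and let $k$ be the number of $j\ge0$ with $z_j\le z^*$. Then $k\ge\log(\lambda/\log Q)-5$. Lemma 4 gives
$$\sum_{j<k}\frac{F(128Qz_j)}{\log z_j}\ge\frac k4 .$$
A write counted in term $j$ has weight at most $2\log(256Qz_j)\le4\log z_j$. Since $\log z_j$ doubles with $j$, one write contributes at most $4+2+1+\dots=8$ in total. Thus $A\ge k/32$. Together with $A\ge1$, these bounds give $A=\Omega(T)$. ∎

## 3. The network

Keys are hashed into *groups*, and each group may use $O(W)$ slots. This section decides which slots each group occupies. Section 5 decides how a group arranges its keys in those slots.

A group spreads its excess keys round-robin over several *wires*. There they displace keys of other groups, which are spread over the next layer of wires, and so on. Round-robin splitting adds very little noise, so the layers can shrink by a factor polynomial in the group size. This is the source of the term $\lambda/\log W$.

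### 3.1 Nodes and wires

Let $C$ be a sufficiently large constant, depending on $\gamma$. Assume $N$ is large, since otherwise we can scan the array. Let $\kappa$ be the least power of two such that
$$K:=\kappa^8\ \ge\ C\max\{\lambda,\ \min(W,\varepsilon^{-1/100})\},$$
and put $D=\kappa^2$.

The network consists of $J$ disjoint *blocks*. Each block has layers $0,\dots,L$. Layer $i$ has $M_i$ nodes, where $M_1=M_0/2$ and $M_{i+1}=\max(1,M_i/\kappa)$ for $i\ge1$.

- **Case A: $\varepsilon\ge N^{-1/100}$.** Take $L=1+\lceil\log_\kappa\varepsilon^{-1}\rceil$, $M_0=2\kappa^{3L-1}$ and $J=\lfloor n/(100KM_0)\rfloor$. Then $M_L=D^L$ and $KM_0=O(N^{0.05})$.
- **Case B: $\varepsilon<N^{-1/100}$.** Take $J=1$. Let $M_0$ be the largest power of two not exceeding $n/(100K)$, and let $L$ be the first index with $M_L=1$.

In both cases,
$$K=O(W),\qquad L=O(1+\lambda/\log K)=O(1+\lambda/\log W),\qquad M_0\le K\varepsilon^{-100}.$$
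The constants in bounds of the form $e^{-\Omega(K)}$ will not depend on $C$. Such bounds therefore absorb any fixed power of $KM_0/\varepsilon$.

For $i<L$, node $(i,j)$ has $D$ outgoing *wires*. They lead to the nodes
$$\big(i+1,\ (jD+r)\bmod M_{i+1}\big),\qquad 0\le r<D.$$
Parallel wires are allowed. Every node in layer $i+1$ has $DM_i/M_{i+1}$ incoming wires.

Nodes of layer $0$ are *base nodes*, and all other nodes are *relays*. There is one group for each base node, and we use the same name for both. Number the $G=JM_0$ groups from $0$, block by block. Put $B=n/G\in[100K,200K]$, and choose $B_u\in\{\lfloor B\rfloor,\lceil B\rceil\}$ with $\sum_uB_u=n$. A hash function $g$ sends each key to group $u$ with probability $B_u/n$.

Every node has a *host*, which is a group of its block.

- A base node is hosted by its own group.
- For $i\ge2$, relay $(i,j)$ is hosted by group $M_i+j$ of the block.
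- Relay $(1,j)$ is hosted by group $M_1+j'$ of the block. Here $j'$ is obtained by rotating the $\log M_1$ bits of $j$ right by $\log D$ positions and then flipping the lowest bit.

No group hosts two relays. The predecessors of $(1,j)$ have the parity of $\lfloor j/D\rfloor$, and its host has the other parity. So the two ends of a wire always have different hosts.

### 3.2 Slots

A wire out of a base node consists of $K/D$ slots. A wire out of a relay consists of $K/(\kappa D)$ slots. Let $\ell_v\in\{K,K/\kappa,0\}$ be the total number of slots on the wires out of $v$. The slots on the wires into a relay $v$ are its *inlets*. Their number $Z_v$ lies in $[2K/\kappa,2K]$, and is at most $K$ beyond layer $1$.

Every group has one *marker* slot and six *registers*, each of $R=\kappa^3$ slots. For a group $u$ hosting relay $v$, put
$$z_u=1+6R+Z_v\le3K,$$
with $Z_v=0$ if $u$ hosts no relay.

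Each node $v$ has a *stack*, which is a list of slots. It begins with $p_v$ private slots. It continues with the $\ell_v$ slots of the outgoing wires, taken from the wires in round-robin order. The starting wire, called the *offset* of $v$, is uniformly random and independent for each node.

Define $p_v$ by $p_v+\ell_v/2=\nu_v$, where
$$\nu_u=B_u-z_u\ \text{ for a base node } u,\qquad \nu_v=Z_v/2\ \text{ for a relay } v.$$
Then $p_v\ge0$, and $p_u\ge0.9B$ for base nodes.

Since $\sum\ell_v=\sum Z_v$, the private slots number $\sum_u(B_u-z_u)$. Markers, registers and wires account for $\sum_uz_u$ slots. So we have used exactly $n$ slots. One more slot is the *alarm*, which is normally empty.

In Case A only, we make two additions. We double each last-layer stack to length $Z_v$, which costs at most $JM_LK\le\varepsilon n/200$ slots. We also set aside $\lfloor\varepsilon N/2\rfloor$ slots for a *backyard*, implemented by Fact B. In both cases everything fits in $N$ slots.

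### 3.3 Places, heights and registers

A register of group $u$ stores a value $a\in\{0,\dots,R-1\}$. Its *lenders* are the groups $u,u+1,\dots,u+R-1$, taken cyclically within the block. Lender $u+i$ has one *place* in the register. This place is at slot $i$, except that the places of lenders $u$ and $u+a$ are exchanged.

Changing a known value takes at most two swaps. If slot $0$ holds a key $x$, then $g(x)$ reveals the value. The empty array represents the value $0$ initially.

The *places* of a group are:

- its marker;
- its $6R$ register places;
- the inlets of the relay it hosts;
- the slots of the stacks of the nodes it hosts.

A group *holds* a place if one of its keys is there. Its *territory* is the set of all slots where its places can be. The territory has $O(K)$ slots, of which $O(R)$ lie in registers.

Each node $v$ has a *height* $h_v$. The first $h_v$ slots of its stack are called *covered*, and they are held by its host. Let $c_v$ be the number of covered inlets of a relay $v$. All heights are below $R^3$. The six registers of a group store the base-$R$ digits of the heights of the nodes it hosts.

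### 3.4 Modes and updates

A group is in one of two modes.

- A **sparse** group has at most $0.3B$ keys. It stores them by linear probing, with tombstone-free deletion, in the first $\lceil0.6B\rceil$ private slots of its base stack. It holds nothing else, and its heights are defined to be $0$. Operations on it take $O(1)$ expected time [Knu98] and $O(K)$ worst-case time.
- A **dense** group holds exactly the covered slots of its stacks, together with some of its other places. If it is nonempty, it holds its marker.

We maintain two invariants.

- **(I1)** $h_v\le c_v$ for every relay $v$.
- **(I2)** If a group $u$ has base height $h_u>0$, then it holds its marker and all its register places. If it also hosts a relay $v$, then it holds all uncovered inlets of $v$, and $h_v=c_v$.

It follows that a dense group storing $m_u$ keys has
$$h_u=\max(0,m_u-z_u).\tag{2}$$

A height is read in $O(1)$ time if slot $0$ of each of its three registers is occupied. Otherwise it is found in $O(\log K)$ time, as follows. It is $0$ if the host's marker is empty. If not, binary-search the stack for the last key of the host. This is valid because the ends of a wire have different hosts.

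**Push($v$).** The host of $v$ acquires the first uncovered slot of the stack of $v$. If this slot is an inlet of $v'$ held by the host of $v'$, that host releases it and we call Push($v'$). If a call finds its stack full, the whole push *fails* and nothing changes.

**Pop($v$).** The host of $v$ releases the last covered slot of the stack of $v$. If this slot is an inlet of $v'$ and $h_{v'}>0$, the host of $v'$ acquires it and we call Pop($v'$).

Now let $u=g(x)$, and let $v$ be the relay that $u$ hosts, if any.

**Inserting $x$.** If $u$ is sparse, insert by linear probing, unless this would exceed $0.3B$ keys. If $u$ is dense, apply the first applicable rule:

1. If $h_u>0$, call Push($u$).
2. If $u$ does not hold its marker, one of its register places, or an uncovered inlet of $v$, acquire the first such place in a fixed order that begins with the marker.
3. If $h_v<c_v$, call Push($v$).
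4. Call Push($u$).

Rules 2–4 are evaluated by scanning the territory. If the sparse limit would be exceeded or the push fails, $x$ is *rejected*. A rejected key stays in the backyard until it is deleted.

**Deleting $x$.** If $x$ is in the backyard or $u$ is sparse, delete it there. Otherwise call Pop($u$) if $h_u>0$, or else Pop($v$) if $h_v>0$. If both heights are zero, release the last held place in the order of rule 2.

These rules preserve (I1) and (I2). Indeed, when a push or pop changes $c_{v'}$, it changes $h_{v'}$ in the same way, with two exceptions. A push may meet an inlet that is not held, and a pop may meet $h_{v'}=0$. Neither exception violates (I1). By (I2), neither occurs when the host of $v'$ has positive base height.

A push is first traced without writing, and then executed from its end backwards. A pop is executed forwards. In this way an update of a dense group becomes at most $L+1$ *steps*, at most one per layer. In a step, a single dense group does one of three things:

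- it gains a key and acquires an empty place;
- it loses a key and releases a place;
- it releases one place and acquires an empty one.

The affected registers are rewritten after each step.

**Changing modes.** Let $\sigma$ be a uniform random integer in $[0,\lfloor B/10\rfloor)$. Group $u$ has the threshold
$$\tau_u=\lceil n/10\rceil+u\lfloor B/10\rfloor+\sigma\ \le\ n/4.$$
Its *proper* mode is dense if the table has at least $\tau_u$ keys, and sparse otherwise.

An empty group is in its proper mode by definition. The marker shows the mode of a nonempty group. If an insertion finds the marker empty when the proper mode is dense, it scans the territory to test whether the group is empty.

An update crosses at most one threshold $\tau_u$. After such an update, we convert $u$ to its proper mode, provided that it stores at most $0.3B$ keys and none of the inlets of its relay is covered. Otherwise we leave it as it is. A conversion to dense mode fills places in the order of rules 2 and 4. A conversion covers or uncovers no wire slot, so it preserves the invariants. It takes $O(K)$ time, using bucket sort to build a linear-probing table or Lemma 8 below to build a dense layout.

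**Emergencies.** If the backyard fails, or a key is rejected in Case B, put the unplaced key in the alarm slot. From then on every operation scans the array, and the alarm is kept occupied while the table is nonempty. The table is therefore always correct.

## 4. Analysis of the network

We analyze the process as if there were a backyard that never fails. It agrees with the real process until the first emergency.

The *outer history* consists of $g$, the offsets and $\sigma$. Given the operation sequence, it determines the modes, the rejected keys, and the places held by each dense group. None of these depends on how a group arranges its keys.

Fix $\sigma$. Let $S_t$ be the key set after operation $t$, and let $X_u(t)=|\{x\in S_t:g(x)=u\}|$. This count includes rejected keys.

Define *ideal heights* at time $t$ as follows. For a base node, $H_u=\max(0,X_u(t)-z_u)$. For a relay, $H_v$ is the number of its inlets that would be covered if its predecessors had their ideal heights, truncated to their stack lengths. By (2), (I1) and induction on layers, $h_v\le H_v$.

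A block is *overloaded at $t$* if one of the following holds:

- one of its ideal heights exceeds the length of the corresponding stack;
- $|S_t|\le n/4$ and one of its groups has $X_u(t)>0.3B$.

If a push fails at time $t$, the same induction applies to its tentative heights, and shows that the block is overloaded at $t$.

**Lemma 5.** A given block is overloaded at a given time with probability $e^{-\Omega(K)}$. This remains true conditioned on the groups of any two keys.

*Proof.* The second condition is handled by a Chernoff bound. For the first, ideal heights are nondecreasing in the counts, so we may pad the key set to exactly $n$ keys.

*Deviations.* Put $y_u=X_u-B_u$ for base nodes. Suppose wire $e$ has position $\rho_e\in\{0,\dots,D-1\}$ in the round-robin order of its tail $p$. Define recursively
$$f_e=\Big\lceil\frac{y_p-\rho_e}{D}\Big\rceil,\qquad y_v=\sum_{e\text{ into }v}f_e .$$
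The values $f_e$ on the wires out of $p$ sum to $y_p$.

It suffices to show that $|y_v|\le\ell_v/2$ for all $v$ in layers below $L$. In that event, induction shows that $H_v=\nu_v+y_v$ for every node, and that each wire $e$ has half its slots plus $f_e$ covered. So no stack below layer $L$ overflows. In Case A, a last-layer stack cannot overflow because $H_v\le Z_v$. In Case B, the unique last node has $y_v=\sum_uy_u=0$.

For a base node, $|y_u|\le K/2$ fails with probability $e^{-\Omega(K)}$ by a Chernoff bound. Now fix a relay $v$ in layer $k<L$. We need $|y_v|\le\kappa^7/2$.

Let $\omega(p)$ be the probability that a uniformly random forward walk from node $p$ reaches $v$. A walk from $(i,j)$ arrives in layer $k$ at index $(jD^{k-i}+r)\bmod M_k$, with $r$ uniform in $[0,D^{k-i})$. So on layer $i\le k$:

- if $D^{k-i}\ge M_k$, then $\omega$ is constant;
- otherwise $\omega$ takes only the values $0$ and $D^{-(k-i)}$;
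- in either case, its values sum to $M_i/M_k$.

Write $\xi_e=f_e-y_p/D\in(-1,1)$. Unrolling the recursion gives
$$y_v=\sum_{u\text{ in layer }0}\omega(u)\,y_u+\sum_{p\text{ in layers}<k}\eta_p,\qquad 
\eta_p=\sum_{e\text{ out of }p}\omega(\mathrm{head}\ e)\,\xi_e .$$
We bound each of the two sums by $\kappa^7/4$ in absolute value.

*The first sum.* If $D^k\ge M_k$, we are in Case B, and the sum is a multiple of $\sum_uy_u=0$. Otherwise it equals $D^{-k}(Y-\mathbb EY)$, where $Y$ counts the keys in a fixed set of $D^kM_0/M_k\le2\kappa^{3k-1}$ groups. So $Y$ is binomial with mean $\mu=O(K\kappa^{3k-1})$.

The deviation to exclude is $\Delta=D^k\kappa^7/4=K\kappa^{2k-1}/4$. Both $\Delta$ and $\Delta^2/\mu=\Omega(K\kappa^{k-1})$ are $\Omega(K)$. Bernstein's inequality bounds the probability by $e^{-\Omega(K)}$. Conditioning on two keys shifts the mean by at most $2$, here and in the Chernoff bounds above.

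*The second sum.* Fix $g$ and expose the offsets layer by layer. When the offset of $p$ is exposed, $y_p$ is already known and each $\rho_e$ is uniform. So the $\eta_p$ are martingale differences, and $|\eta_p|\le D\omega(p)$.

Consider the nodes $p$ in layer $k-j$, where $j\ge1$. If $\omega$ is constant on the next layer, then $\eta_p=0$, because the $\xi_e$ out of $p$ sum to zero. Otherwise $\omega(p)\le D^{-(j-1)}$, and
$$\sum_p(D\omega(p))^2\le D^2\cdot D^{-(j-1)}\cdot\kappa^j=\kappa^{6-j}.$$
These bounds sum to at most $2\kappa^5$. By Azuma's inequality, the second sum exceeds $\kappa^7/4$ in absolute value with probability at most $2e^{-\kappa^9/64}$.

A union bound over the at most $2M_0$ nodes of the block finishes the proof. ∎

A block is *suspect at $t$* if it is overloaded at one of the following times: $t$; $t-1$; or, for one of its groups $u$, the last time before $t$ at which $\tau_u$ was crossed. These are at most $M_0+2$ times, and they do not depend on $g$ or the offsets.

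Suppose a block is not overloaded at a crossing. Then all its groups have at most $0.3B<p_u$ keys. By (I1), none of its wire slots is covered, so the conversion succeeds. Consequently, if a block is not suspect at $t$, its groups are in their proper modes before operation $t$, and operation $t$ rejects none of its keys.

Let $Y_\beta(t)$ count the keys of $S_t$ that hash into block $\beta$ and were last inserted when $\beta$ was suspect. This bounds the number of keys of $\beta$ in the backyard. Call $\beta$ *clean at $t$* if both of the following hold.

- **(C1)** It is not suspect at $t$, and $Y_\beta(t-1)=0$.
- **(C2)** If $|S_{t-1}|\ge n/10$, then each of its groups has $X_u(t-1)\ge B/20+1$.

In a clean block, every dense group stores between $B/20$ and $2B$ keys throughout the steps of operation $t$. The upper bound holds because a block that is not overloaded has $X_u\le B_u+K/2$.

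For fixed offsets, $Y_\beta(t)$ and the failure of (C1) are nondecreasing in the indicators $[g(x)=u]$, $u\in\beta$. The failure of (C2) is nonincreasing in them.

**Lemma 6.** For every key $x$ and time $t$, conditioned on $g(x)$, the block of $x$ is clean at $t$ with probability $1-e^{-\Omega(K)}$.

*Proof.* By Lemma 5, a block is suspect at a given time with probability $e^{-\Omega(K)}$, even given the groups of two keys. Hence $\mathbb E[Y_\beta(t-1)\mid g(x)]\le O(BM_0)e^{-\Omega(K)}=e^{-\Omega(K)}$. This handles (C1), and a Chernoff bound handles (C2). ∎

**Lemma 7.** With probability $1-O(N^{-\gamma})$, the backyard never has more than $\varepsilon N/50$ keys and no emergency occurs.

*Proof.* In Case B, $K\ge(C/100)\log N$. By Lemma 5 and a union bound, with the required probability the block is never overloaded, so no key is rejected.

In Case A, fix $t$ and put $Y'_\beta=\min(Y_\beta(t),N^{0.1})$. A block has $O(N^{0.05})$ keys in expectation. So $Y'_\beta=Y_\beta(t)$ for all $\beta$, except with probability $\exp(-N^{\Omega(1)})$. Also,
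$$\sum_\beta\mathbb EY'_\beta\le ne^{-\Omega(K)}\le\varepsilon N/100.$$
Apply Fact C for fixed offsets, and then use the independence of the offsets of different blocks. This gives $\mathbb E\prod_\beta e^{\theta Y'_\beta}\le\prod_\beta\mathbb Ee^{\theta Y'_\beta}$ for $\theta>0$. Hoeffding's bound therefore applies:
$$\Pr\Big[\sum_\beta Y'_\beta>\varepsilon N/50\Big]\le\exp\big(-\Omega(\varepsilon^2N^2/N^{1.2})\big)=\exp(-N^{\Omega(1)}).$$
Take a union bound over $t$. The backyard has $\Omega(N^{0.99})$ slots, and its operations are determined by the outer history. Fact B now bounds its failure probability. ∎

## 5. The layout of a dense group

A group that hosts a relay in layer $9$ or higher is *plain*. Plain groups are an $O(1/K)$ fraction of all groups. A dense plain group keeps its keys in its held places in arbitrary order. A step then takes $O(1)$ time, and a search scans the territory.

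All other groups are *indexed*. An update has at most nine steps in indexed groups.

**Lemma 8.** A dense indexed group can be laid out so that construction and every step take $O(K)$ time in the worst case. Moreover, condition on any outer history. While the group stores between $B/20$ and $2B$ keys:

- a step takes $O(1+\log(1+\lambda/\log Q))$ expected time;
- a search for any given key, present or absent, takes $O(Q)$ expected time along a fixed probe sequence.

Different groups use independent randomness.

The rest of this section proves the lemma.

### 5.1 The tree

Let $q_0$ be the smaller of $\kappa^7$ and the least power of two that is at least $CQ$. Let $q_{i+1}$ be the smaller of $K$ and the largest power of two that is at most $q_i^{1.01}$. Stop at $q_d=K$. Since $\log K=O(\lambda)$,
$$d=O\big(1+\log(1+\lambda/\log Q)\big).$$

Form a balanced tree with $K/q_i$ *vertices* at level $i$. Every vertex has two *flag slots*. Every vertex $b$ at a level $i<d$ has a *cell* of $s_i$ slots, where $s_i$ is the least fourth power that is at least $q_i^{0.51}$. We regard this cell as lying on the edge from $b$ to its parent. The cells of level $i$ have total size
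$$A_i=Ks_i/q_i=\Theta(Kq_i^{-0.49}).$$

The cells and flag slots occupy at most $K$ slots at the start of the base stack. Together with the marker and the register places, they form the *core*. By (2) and (I2), a group with at least $B/20\ge5K$ keys holds its whole core.

Pad the remaining places, with dummies that are never held, to exactly $300K$. A random permutation assigns $300q_0$ of them to each leaf.

The *pocket* of a vertex consists of its flag slots, with two additions. The root's pocket also contains the marker and the register places. A leaf's pocket also contains the currently held places assigned to it.

The *interior* $I(a)$ consists of all pockets in the subtree of $a$ and the cells of all proper descendants of $a$. The *region* of $a$ is the set of all slots that can belong to $I(a)$ or to the cell of $a$. At level $i$, a region has $O(q_i)$ slots.

Each key hashes to a vertex, called its *type*. The level of the type exceeds $i$ with probability $A_i/(4B)$, for $0\le i<d$. The vertex is uniform within its level. Put
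$$\varphi_b=\#\{\text{stored keys with type in the subtree of }b\}-|I(b)|.$$
The root has $\varphi=0$.

A vertex at level $i+1$ is *good* if $0\le\varphi_b\le s_i$ for all its children $b$. Leaves are good. For the root we also require that the whole core is held. A vertex is *tidy* if it and all its ancestors are good.

**Layout invariant.** The flag slots of a vertex hold two keys in increasing order exactly when the vertex is tidy. For every tidy vertex $a$, the pocket of $a$ holds keys of type $a$, and for every child $b$ of $a$:

- $I(b)$ is filled with keys whose types lie in the subtree of $b$;
- the cell of $b$ holds the other $\varphi_b$ such keys, and is otherwise filled with keys of type $a$;
- this cell is organized as a rainbow cell (Fact A), with its own hash functions.

The invariant can always be met. By the definition of $\varphi$, the number of keys of type $a$ is exactly
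$$\varphi_a+|\mathrm{pocket}(a)|+\sum_{b\text{ child of }a}(s_i-\varphi_b),$$
which is the number that the invariant requires when $a$ is tidy.

If $a$ is the root or has a tidy parent, we can *rebuild* $a$. This means laying out $I(a)$ and the cell of $a$ from scratch. Bucket the keys by type, compute $\varphi$ bottom-up, and distribute the keys top-down. This takes time linear in the size of the region.

Whenever we choose among eligible keys, here or below, we choose uniformly at random. So the sets of keys in the rainbow cells, and the changes to these sets, are independent of the cells' hash functions. Thus Fact A applies.

### 5.2 Vertices are usually safe

A vertex at level $i+1$ is *safe* if $\varphi_b/s_i\in[1/4,319/320]$ for all its children $b$. Leaves are safe.

Suppose the group stores $m\in[B/20,2B]$ keys. Let $E_i$ be the number of core places in the cells and pockets of vertices above level $i$. Then
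$$E_i\le2\sum_{i<j<d}A_j+O(\kappa^3).$$
Since $A_i\ge K^{0.51}\ge\kappa^4$ and $C$ is large, $E_i\le A_i/160$.

The interiors of the level-$i$ vertices have total size $m-A_i-E_i$. By symmetry, a vertex $b$ at level $i<d$ therefore has
$$\mathbb E\varphi_b=s_i\Big(1-\frac m{4B}+\frac{E_i}{A_i}\Big)\in\Big[\frac{s_i}2,\ \frac{159s_i}{160}\Big].$$

The stored keys and the held places are fixed by the outer history. So, up to an additive constant, $\varphi_b$ is a binomial variable of mean $O(q_i)$ minus a hypergeometric variable of sample size $300q_i$. It deviates from its mean by $s_i/320$ with probability $O(\exp(-\Omega(q_i^{0.02})))$. A union bound over children gives
$$\Pr[\text{a given level-}j\text{ vertex is unsafe}]=O(q_j^{-2}).\tag{3}$$
This remains true given the type of one key and the leaves of two places, since that conditioning shifts the means by $O(1)$.

### 5.3 Searches

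To search for a key of type $a$, interleave two fixed sequences.

1. Read all slots that can belong to the pocket of $a$. Then follow, round-robin, the key's probe sequences in the cells of $a$ and of its children.
2. For $a$ and then each of its ancestors in turn, read the flag slots and then the region.

If $a$ is tidy, sequence 1 decides the search. For a leaf, it costs $O(q_0)=O(Q)$.

At level $i+1$, sequence 1 involves $O(q_i^{0.01})$ cells, each with expected query time $O(q_i^{0.39})$. The round-robin costs at most the number of cells times the sum of their query times. Its expected cost is thus $O(q_i^{0.41})$. This also covers the root's pocket, which has $O(K^{3/8})$ possible slots. The type is at level $i+1$ with probability $O(q_i^{-0.49})$, so all these levels together contribute $O(1)$.

If $a$ is not tidy, let $a'$ be the highest non-tidy vertex on its path to the root, and let $j$ be the level of $a'$. The key, if present, is in the region of $a'$. Sequence 2 stops at the first tidy flag, or after the root, and costs $O(q_j)$. The vertex $a'$ is unsafe. By (3), the expected cost of this case is $\sum_jO(q_j^{-1})=O(1)$.

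### 5.4 Steps

If the root is not tidy, or the step acquires or releases a core place, rebuild the root.

Otherwise the step has a *source* and a *sink* in the tree. The source is the type of the arriving key, or the leaf of the released place. The sink is the type of the departing key, or the leaf of the acquired place.

Consider the tree path from source to sink. The step raises $\varphi_b$ by one for each cell that the path crosses upward. It lowers $\varphi_b$ by one for each cell crossed downward. It changes no other $\varphi_b$.

Walk down from the root toward the source, and likewise toward the sink. Stop each walk at the first vertex that is non-tidy before the step or after it. The flags tell us the status before the step. A tidy vertex $a$ ceases to be good exactly in the following situations:

- a child cell to be crossed upward contains no key of type $a$;
- a child cell to be crossed downward contains no key from that child's subtree.

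We test these conditions, and later select such keys, by *sampling*. We try as many random slots of the cell as it has slots, stopping at the first success, and scan the cell if all tries fail.

Suppose neither walk stops early. Pick up the arriving key, or the key in the released place. Its type is the source. Follow the path, and in each cell exchange the carried key for a random key whose type is the next vertex. At the sink, put the carried key in the acquired place, or let it replace the departing key. We track the departing key if an exchange moves it, and simply drop it if it is the carried key. If a flag slot was overwritten, restore the order of that pair. The invariant now holds again.

Suppose instead that some walk stops early. If both stop at the same vertex, rebuild that vertex. Otherwise, use the exchanges above on the part of the path outside the subtrees where walks stopped, with these changes:

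- If the walk to the source stopped at $b$, begin by taking a key of the parent's type out of the cell of $b$ and rebuilding $b$.
- If the walk to the sink stopped at $b$, end by rebuilding $b$ with the carried key added to its cell.

Each level $j$ costs $O(q_j)$ in the worst case, for a total of $O(K)$.

At a safe vertex, sampling in the children's cells takes $O(1)$ expected time. A safe vertex is good before and after the step, so no walk stops there. Each exchange takes $O(1)$ expected time by Fact A. By (3), the expected cost of the step is $O(d)+\sum_jO(q_j^{-1})=O(d)$. This proves Lemma 8. ∎

## 6. Proof of Theorem 2

By Lemma 7, we may ignore emergencies and an overfull backyard. They have probability $O(N^{-\gamma})$ and cost $O(N)$ per operation.

**Queries.** The probe sequence of $x$ begins with the alarm, the marker of $g(x)$, and the $O(1)$ backyard probes. It then interleaves three sequences:

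- the linear-probing sequence of $x$;
- the search sequence of Lemma 8;
- a scan of the territory of $g(x)$, followed by the rest of the array.

This sequence depends only on $x$ and the hash functions. The alarm and the marker determine which stopping rule applies.

Outside an emergency, the query stops at the latest when the territory has been scanned. This takes $O(K)=O(W)$ time.

The group is plain with probability $O(1/K)$, and its block is not clean with probability $e^{-\Omega(K)}$. These cases contribute $O(1)$ to the expected time. In all other cases, linear probing or Lemma 8 gives $O(Q)$.

**Updates.** Apart from its backyard operation, every update takes $O(K)$ time in the worst case. Indeed, it reads $O(L+R)$ heights at cost $O(\log K)$ each, and $L\log K=O(\lambda+\log K)=O(K)$. It also performs $O(1)$ scans, at most nine indexed steps, and at most one conversion.

The backyard contributes $O(1)$ expected time. A threshold is crossed with probability $O(1/B)$ over $\sigma$, so conversions contribute $O(1)$. By Lemma 6, the event that the key's block is not clean also contributes $O(1)$.

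Now suppose the block is clean. If $g(x)$ is sparse, the update takes $O(1)$ expected time. If it is dense, then it has positive base height, as does every dense group in the block. So no scan is needed. There are two cases for reading heights.

- *All groups in the table have proper mode dense.* By (I2), all register slots in the block are occupied. Each height is read in $O(1)$ time.
- *Otherwise.* The table has at most $n/4$ keys before and after the update. No wire is used, and only the base height of $g(x)$ is read. The properly dense groups form a prefix of the numbering. So, for all but at most $R$ of them, all the lenders are dense too. The $O(\log K)$ fallback is therefore used with probability $O(R/G)$, which contributes $O(1)$.

Steps in plain groups and register writes cost $O(L)$ in total. The at most nine indexed steps cost $O(d)$ in expectation. The expected update time is $O(L+d)=O(T)$. ∎

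## 7. Proof of Theorem 3

Use the construction with $Q=2$ and $W=\lambda$. Then $K=\Theta(\lambda)=O(\log N)$ and $L=O(K/\log K)$.

For the backyard, use [KK26, Theorem 1.1] at a constant load factor. It uses $O(\log N)$ words of metadata. With high probability, it performs every operation of an oblivious polynomial-length sequence in $O(1)$ time. Lemma 7 still holds, and every update now takes $O(K)$ time. We may therefore assume that $K$ exceeds any desired constant.

Divide the updates into *batches* of $r=\lceil\log N\rceil$. Replace each batch by its net changes, with deletions first. The result is a valid sequence, fixed in advance, in which the keys of each batch are distinct.

**Lemma 9.** For every constant $\gamma'$ and sufficiently large $C$, a batch takes $O(rK/\log K)$ time with probability $1-O(N^{-\gamma'})$. This includes the searches that locate deleted keys.

*Proof.* A batch crosses $O(1+r/B)$ thresholds, so its conversions cost $O(K+r)=O(r)$.

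We first set aside $O(1)$ keys, at a cost of $O(K)$ each.

- *Case A.* Given the groups of the earlier keys of the batch, a key shares a block with one of them with probability at most $N^{-1/2}$. So, with the required probability, all but $O(1)$ keys are the only key of the batch in their block.
- *Case B.* The single block is clean throughout the batch with the required probability, by Lemma 6. Associate with $x$ the hosts of all nodes in layers $0,\dots,8$ reachable from $g(x)$. This set has size $K^{O(1)}$, and each group lies in it for only $K^{O(1)}$ values of $g(x)$. So it meets the set of an earlier key with conditional probability at most $N^{-1/2}$. With the required probability, all but $O(1)$ keys have pairwise disjoint sets.

The *inner cost* of an update is the time spent on its search, on linear probing, and on indexed steps. Call a remaining key $x$ *slow* if one of the following holds.

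1. The group $g(x)$ is plain.
2. Its block violates (C1) at its update.
3. Its block violates (C2) at its update.
4. None of the above holds, but its inner cost exceeds $K/\log K$.

A slow key costs $O(K)$. Any other remaining key costs $O(L+\log K+K/\log K)=O(K/\log K)$.

We claim that, for each of the four reasons, any $j$ given keys are all slow for that reason with probability at most $K^{-j/2}$.

For reason 1, the events are independent and each has probability $O(1/K)$.

Reasons 2 and 3 need consideration only in Case A. Condition on $\sigma$ and on the groups of all keys of the batch. Each event still has probability $e^{-\Omega(K)}$. Indeed, excluding the other keys of the batch from a block can only help (C1), and it changes the means in (C2) by $o(1)$. The events concern distinct blocks, and for each reason they are monotone in the same direction. Fact C and the independence of the offsets give the product bound.

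For reason 4, condition on the outer history. The inner costs of different remaining keys involve disjoint sets of groups, so they are independent. By Lemma 8, each has expectation $O(\log K)$. Markov's inequality bounds each probability by $O(\log^2K/K)\le K^{-1/2}$. This proves the claim.

Take $j=\lceil4\gamma' r/\log K\rceil$, assuming $\gamma'\ge1$. The probability that at least $j$ keys are slow for a given reason is at most
$$\binom rjK^{-j/2}\le\Big(\frac{e\log K}{\sqrt K}\Big)^j\le K^{-j/4}\le N^{-\gamma'}.$$
So the slow keys cost $O(jK)=O(rK/\log K)$ in total. ∎

It remains to spread the work evenly. Record the net changes of the current batch and of the previous batch in two dictionaries. Each has $O(\log N)$ keys. Dynamic fusion trees [PT14] store such sets in $O(\log N)$ words, and support updates, lookups and selection by rank in $O(1)$ worst-case time.

During each update, record the update and spend $O(K/\log K)$ time applying the previous batch to the table. By Lemma 9 with $\gamma'=2\gamma$, every batch finishes on time with probability $1-O(N^{-\gamma})$.

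An interrupted operation keeps its $O(K)=O(\log N)$ words of scratch memory as metadata, including any keys it is moving. Backyard operations take $O(1)$ time and are never interrupted.

A query for $x$ first consults the two dictionaries, the current one first. If $x$ is in neither, no pending change concerns it. It is then present exactly when it lies in the backyard, in the territory of $g(x)$, or among the keys being moved. Checking these takes $O(K)=O(\lambda)$ time, and the array positions examined are fixed in advance.

Updates take $O(K/\log K)=O(\lambda/\log\lambda)$ time. ∎
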